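\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\ep}{\varepsilon}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
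\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\title[Split primes and $\mu$-invariants]{Completely split primes and the $\mu$-invariant of a $p$-adic Lie extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iwasawa showed in 1973 that the $\mu$-invariant of a $\Z_p$-extension of a number field can be arbitrarily large, by exploiting primes that split completely in the extension. Hajir and Maire asked which other $p$-adic Lie groups share this property, and found examples among the groups with a fixed-point-free automorphism of finite order, all of which are solvable. We prove that, for odd $p$, every non-trivial uniform pro-$p$ group has the property, even among extensions unramified outside $p$. The completely split primes are produced by deforming a Galois representation until many Frobenius elements have finite order.
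\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $\mu$-invariant governs the leading term in the growth of $p$-class groups along a $\Z_p$-extension. It is expected to vanish for cyclotomic $\Z_p$-extensions, as Ferrero and Washington \cite{FW} proved over abelian fields. Iwasawa \cite{Iw} discovered that it can be arbitrarily large for other $\Z_p$-extensions. The invariant also makes sense for non-commutative $p$-adic Lie extensions, where Perbet \cite{Per} related it to class groups. Hajir and Maire \cite{HM} asked for which Galois groups Iwasawa's phenomenon persists, and gave non-commutative examples using the free pro-$p$ extensions that underlie Greenberg's Galois representations with open image \cite{Gre}. In this paper we answer their question for odd $p$: there is no restriction on the group.

\subsection{Class groups in uniform extensions}
Let $\Gamma$ be a uniform pro-$p$ group of dimension $d\geq 1$, such as $\ker(\SL_n(\Z_p)\to\SL_n(\F_p))$ for odd $p$. Let $L/K$ be a Galois extension of a number field with group $\Gamma$, ramified at finitely many primes, and let $K_n$ be the fixed field of $\Gamma^{p^n}$. With $X=\varprojlim_n\Cl(K_n)[p^\infty]$, one sets
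\[
\mu(L/K)=\sum_{i\geq0}\operatorname{rank}_{\F_p[[\Gamma]]}X[p^{i+1}]/X[p^i].
\]
By \cite{Per} (see also \cite[\S1.1]{HM}), there is an integer $\mu_0\leq\mu(L/K)$ such that
\begin{equation}\label{eq: perbet}
\dim_{\F_p}\Cl(K_n)/p=\mu_0\,[K_n:K]+O(p^{(d-1)n}).
\end{equation}

Hajir and Maire conjectured that $\mu(L/K)$ can be arbitrarily large whenever $\Gamma$ has a fixed-point-free automorphism of order $m$ prime to $p$. They deduced this from a second conjecture, on the existence of $p$-rational fields, and proved it when $p$ is regular and $m$ is an odd divisor of $p-1$. They also raised the case of arbitrary nilpotent $\Gamma$. We know of no earlier result for a non-solvable group.

\begin{thm}\label{thm: main}
Let $p$ be an odd prime, let $\Gamma$ be a non-trivial uniform pro-$p$ group, and let $a\geq1$ be an integer. There are a number field $K$ and a Galois extension $L/K$ with group $\Gamma$, unramified outside $p$, such that
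\[
\dim_{\F_p}\Cl(K_n)/p\geq a\,[K_n:K]-1\qquad\text{for all }n\geq0.
\]
In particular, $\mu(L/K)\geq a$.
\end{thm}

For odd $p$, this contains the first conjecture of \cite{HM}. We neither use nor prove the second.

\subsection{Split primes against units}
As in \cite{Iw,HM}, the ideal classes come from genus theory. Over a totally imaginary field $K$, each completely split prime contributes $[K_n:K]$ to the genus-theoretic lower bound, and the units subtract about $r_2(K)[K_n:K]$. Theorem \ref{thm: main} is therefore a consequence of the following.

\begin{thm}\label{thm: split}
Let $p$ and $\Gamma$ be as in Theorem \ref{thm: main}. There are a totally imaginary number field $K$ and a Galois extension $L/K$ with group $\Gamma$, unramified outside $p$, in which more than $r_2(K)$ primes of norm $1$ modulo $p$ split completely.
\end{thm}

Both theorems are proved in \S\ref{sec: proofs}. In \cite{Iw,HM}, infinitely many primes split completely for a formal reason: their Frobenius elements are fixed by a fixed-point-free automorphism. That argument cannot reach a group like $\SL_2(\Z_p)$, because a Lie algebra with a fixed-point-free automorphism of finite order is solvable \cite{BM}.

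\subsection{Splitting primes by deformation}
We instead let the extension move in a family. The following count motivates the proof. Let $\cG$ be a compact $p$-adic Lie group with Lie algebra $\fg$, and suppose that an open subgroup of $\cG$ surjects onto $\Gamma$. Over a totally imaginary field $F$, Galois representations into $\cG$ that are unramified outside $p$ should depend on about $r_2(F)\dim\fg$ parameters. Making one Frobenius element trivial takes $\dim\fg$ conditions, so this can be done for about $r_2(F)$ primes. That just fails to beat the units.

However, $\Gamma$ is torsion-free, so it is enough to make Frobenius conjugate to an element $\tau$ of finite order $|\tau|$. This takes $\dim\fg^\tau$ conditions. Such a prime is worth $1/|\tau|$ of a split prime, because its residue degree in $K$ may be $|\tau|$. There is a gain when $|\tau|\dim\fg^\tau<\dim\fg$.

\begin{eg}
Let $\Gamma=\ker(\SL_2(\Z_p)\to\SL_2(\F_p))$, $\cG=\PGL_2(\Z_p)$, and $\tau=\operatorname{diag}(1,-1)$. There are about $3r_2(F)$ parameters, and having trace zero is one condition. The resulting primes give about $\frac32r_2(K)$ completely split primes of $K$.
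\end{eg}

We turn this count into a proof in three steps.
\begin{enumerate}
\item In \S\ref{sec: groups}, we construct $\cG$ from $\Gamma$ so that there is a gain on every composition factor of $\fg$.
\item In \S\ref{sec: realize}, we construct an unobstructed Galois representation onto $\cG$. Leopoldt's conjecture is not available for the fields involved. We bypass it with tamely ramified extensions in which the degree grows and the obstruction group does not. This is modeled on Ozaki's work on class field towers \cite{Oz}; see also \cite{HMR}.
\item In \S\ref{sec: deform}, we choose the primes and deform the representation.
\end{enumerate}

\subsection{Running assumptions}
The prime $p$ is odd. Our proof does not cover $p=2$, because \S\ref{sec: realize} uses fields with no $p$th roots of unity. For any number field $F$, we write $S$ for the set of primes above $p$ and $G_{F,S}$ for the Galois group of the maximal extension unramified at finite primes outside $S$. Homomorphisms and cochains are continuous, and representations are finite-dimensional over $\Q_p$. Subscripts denote coinvariants, and $\vee$ denotes the Pontryagin dual. We use freely the correspondence $\Gamma=\exp\Lambda$ between uniform groups and $\Z_p$-Lie lattices with $[\Lambda,\Lambda]\subset p\Lambda$ \cite[Ch.~9]{DDMS}.

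\section{Torsion elements in compact $p$-adic Lie groups}\label{sec: groups}

This section is purely group-theoretic. We treat simple Lie algebras, then semisimple groups, and then add the radical in two unipotent steps.

\subsection{The cost of a torsion element}
Let $\cG$ be a compact $p$-adic Lie group and $V\neq0$ a representation of $\cG$. For $\tau\in\cG$ of finite order, and for a finitely supported probability measure $w$ on the set of such elements, put
\[
c(\tau,V)=\frac{|\tau|\dim V^\tau}{\dim V},\qquad c(w,V)=\sum_\tau w(\tau)\,c(\tau,V).
\]

\begin{defn}\label{def: econ}
The group $\cG$ is \emph{economical} if
\begin{enumerate}[label=(\roman*)]
\item it has an open normal pro-$p$ subgroup $P$ with finite abelianization, and
\item there is a measure $w$ with $c(w,V)<1$ for every composition factor $V$ of the adjoint representation $\Lie\cG$.
\end{enumerate}
We say that $\cG$ \emph{covers} $\Gamma$ if $\Gamma$ is a quotient of an open subgroup of $\cG$.
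\end{defn}

Covering is transitive, and the trivial group is economical. Condition (i) implies
\begin{equation}\label{eq: no coinv}
(\Lie\cG)_P=0.
\end{equation}
Indeed, a non-zero $P$-invariant linear form kills all brackets. It therefore integrates to a $P$-invariant homomorphism from a small open normal subgroup to $\Q_p$, whose corestriction to $P$ is non-zero.

\begin{thm}\label{thm: cover}
Every uniform pro-$p$ group is covered by an economical group.
\end{thm}

\subsection{Simple Lie algebras}

\begin{lem}\label{lem: tau}
Let $\fs$ be an absolutely simple Lie algebra over a finite extension $k$ of $\Q_p$. There is $\tau\in\Aut_k(\fs)$ of finite order with $|\tau|\dim\fs^\tau<\dim\fs$.
\end{lem}

\begin{proof}
Dimensions are over $k$. Let $l$ be the absolute rank and $\bG$ the adjoint group.

Suppose that $\fs$ is quasi-split. The Chevalley involution attached to a Galois-stable pinning is defined over $k$, and its fixed space has dimension $(\dim\fs-l)/2$.

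Suppose that $\fs$ is an inner form of a split algebra. Let $\omega$ be a Coxeter element, of order $h$. Recall that $\omega$ has $l$ orbits on the roots, each of size $h$, and that $1-\omega$ maps the weight lattice isomorphically onto the root lattice, and likewise for coweights \cite[Ch.~VI, \S1]{Bou}. The split form has an unramified maximal torus on which Frobenius acts through $\omega$. This torus is anisotropic, so it transfers to a maximal torus $\bT\subset\bG$. Moreover $H^1(k,\bT)\to H^1(k,\bG)$ is identified with
\[
X_*(\bT)/(1-\omega)X_*(\bT)\longrightarrow X_*(\bT)/(\text{coroot lattice}),
\]
which is bijective; see \cite[\S\S1,\,10]{Kot} for the transfer and the identification. The element $\omega$ of the Weyl group of $\bT$ is $k$-rational. Its lifts to the normalizer form a $\bT$-torsor whose class dies in $H^1(k,\bG)$, so $\omega$ has a lift $\tau\in\bG(k)$. Lift $\tau$ to the simply connected cover over $\bar k$. Its $h$th power is an $\omega$-fixed element of the torus, hence central. Thus $|\tau|=h$ and $\dim\fs^\tau=l$, as in \cite{Kos}, while $\dim\fs=(h+1)l$.

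By the classification over $p$-adic fields \cite{T66}, two cases remain. In the first, $\fs$ is the special unitary algebra of a diagonal hermitian form of rank $n\geq3$ over a quadratic extension of $k$. Conjugation of matrix entries is an involution with fixed space of dimension $n(n-1)/2<(n^2-1)/2$.

In the second, $\fs$ is the algebra of a diagonal skew-hermitian form of rank $n\geq4$ over a quaternion algebra, and has dimension $2n^2-n$. Write $n=a+b$ with $|a-b|\leq1$, and let $\tau$ be conjugation by $\operatorname{diag}(1_a,-1_b)$. Then
\[
2\dim\fs^\tau=2(2a^2-a)+2(2b^2-b)=2n^2-2n+2(a-b)^2<2n^2-n.\qedhere
\]
\end{proof}

\subsection{Semisimple groups}

\begin{lem}\label{lem: ss}
A uniform group $\Gamma$ with semisimple Lie algebra is covered by an economical group.
\end{lem}

\begin{proof}
Write $\Gamma=\exp\Lambda$ and $\Lambda\otimes\Q_p=\bigoplus_i\fs_i$, with $\fs_i$ absolutely simple over its centroid $k_i$. The adjoint action of $\Gamma$ has finite, hence trivial, kernel. Let $\tau_i$ be given by Lemma \ref{lem: tau}. We first show that, after conjugating $\tau_i$, some compact open subgroup $\cG_i\subset\Aut_{k_i}(\fs_i)$ contains both $\tau_i$ and the image of $\Gamma$.

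Drop the index $i$. Let $\breve k$ be the completed maximal unramified extension of $k$, with Frobenius $\sigma$. Let $\kappa$ be the Kottwitz homomorphism of $\bG(\breve k)$. It is $\sigma$-equivariant with finite target, and the parahoric subgroups are the stabilizers in $\ker\kappa$ of points of the building \cite{HR}. For $x\in\Lambda$, the series $\exp(t\ad x)$ converges on the closed unit disc, which is connected. It therefore defines a $\sigma$-equivariant homomorphism $\cO_{\breve k}\to\bG(\breve k)$. Choose $b\geq1$ such that $\sigma^b$ acts trivially on the target of $\kappa$. The equation $\sigma^b(t)-t=1$ is soluble in $\cO_{\breve k}$, so $\kappa(\exp\ad x)=0$.

The image of $\Gamma$ is compact, so it fixes a point of the building of $\bG$ over $k$ and lies in a parahoric subgroup. Its image in the finite reductive quotient is a $p$-group and lies in a Borel subgroup. Thus $\Gamma$ maps into an Iwahori subgroup, and fixes a closed alcove pointwise. The automorphism $\tau$ also fixes a point of the building, and after conjugation by $\bG(k)$ this point lies in the same closed alcove. Its stabilizer in $\Aut_k(\fs)$ is the required group. (See \cite{T79} for these facts about buildings.)

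Let $M$ be a common multiple of the $|\tau_i|$ and put $\cG=\prod_i\cG_i\wr(\Z/M\Z)$. This group covers $\Gamma$, since $\Gamma$ is open in $\prod_i\cG_i$. Condition (i) holds because $\Lie\cG$ is semisimple. The composition factors of $\Lie\cG$ are the $\fs_i^M$. Let $\tilde\tau_i$ have $i$th component $(\tau_i,\dots,\tau_i)$, and let each of its other components be an element of order $|\tau_i|$ in $\Z/M\Z$. Then $c(\tilde\tau_i,\fs_i^M)<1$, and $c(\tilde\tau_i,\fs_j^M)=1$ for $j\neq i$. The uniform measure on the $\tilde\tau_i$ satisfies (ii).
\end{proof}

\subsection{Adding a unipotent group}
We identify a unipotent group over $\Q_p$ with its group of points. It is an increasing union of compact open subgroups, which can be taken stable under any given compact group of automorphisms.

\begin{lem}\label{lem: unip}
Suppose that $\Gamma'$ is covered by an economical group and acts continuously on a unipotent group $\bN$. Then every compact open subgroup of $\bN\rtimes\Gamma'$ is covered by an economical group.
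\end{lem}

\begin{proof}
Let $\cG$ be economical, with data $P$ and $w$, and let $\cG_1\subset\cG$ be an open subgroup surjecting onto $\Gamma'$. Let $\fn=\Lie\bN$ have nilpotency class $e$. Let $W$ be the induction of $\fn$ from $\cG_1$ to $\cG$.

Fix $f>e$ and put $q=p^f$. We note that
\begin{equation}\label{eq: digits}
\text{a sum of $j$ powers of $p$, with $1\leq j\leq e$, is not divisible by $q-1$.}
\end{equation}
To see this, reduce the exponents modulo $f$ and carry, cyclically, until no term occurs $p$ times. The result is positive and has fewer than $f$ non-zero digits in base $p$, so it is less than $q-1$.

Let $n$ be a large multiple of the orders of the elements in the support of $w$. The finite group
\[
B=(\mu_{q-1}\wr S_n)\times\mu_p
\]
acts by monomial matrices on the $\Q_p$-vector space $U=\Q_p(\mu_{q-1},\mu_p)^n$. Let $\ff$ be the free nilpotent Lie algebra of class $e$ on $W\otimes U$. For a compact open subgroup $\cN\subset\exp\ff$ stable under $\cG\times B$, put
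\[
\tilde\cG=\cN\rtimes(\cG\times B).
\]
A $\cG_1$-equivariant surjection $W\otimes U\onto\fn$ induces an open surjection $\exp\ff\rtimes\cG_1\onto\bN\rtimes\Gamma'$. So $\tilde\cG$ covers the given compact open subgroup once $\cN$ is large. The open normal pro-$p$ subgroup $\cN\rtimes(P\times\mu_p)$ has finite abelianization, because $(W\otimes U)_{\mu_p}=0$.

It remains to check (ii). A composition factor of $\Lie\tilde\cG$ is either \emph{old}, meaning that it is one of $\Lie\cG$, or \emph{new}, meaning that it is a subquotient of $(W\otimes U)^{\otimes j}$ with $1\leq j\leq e$. Let $\zeta\in B$ be a scalar matrix of order $q-1$. Then $c(\zeta,V)=q-1$ for old $V$, and $c(\zeta,V)=0$ for new $V$ by \eqref{eq: digits}.

For $\tau$ of order $m$ in the support of $w$, choose $b\in S_n$ with all cycles of length $m$, and put $\tilde\tau=(\tau,b)$. This has order $m$, so $c(\tilde\tau,V)=c(\tau,V)$ for old $V$. Let $V$ be new, and decompose $V\otimes\overline{\Q}_p$ into weight spaces for $\mu_{q-1}^n$. By \eqref{eq: digits}, each weight is non-trivial on at least one and at most $e$ coordinates. The multiplicities are constant on $S_n$-orbits of weights. A permutation without fixed points preserves a proportion at most $e/(n-1)$ of the subsets of any given size between $1$ and $e$. Hence the weights not permuted freely by $\langle b\rangle$ account for a proportion at most $me/(n-1)$ of $\dim V$. It follows that
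\[
c(\tilde\tau,V)\leq1+m^2e/(n-1).
\]

Give $\zeta$ mass $\eta$ and give $\tilde\tau$ mass $(1-\eta)w(\tau)$. Choose $\eta>0$, independently of $n$, so small that $c(w,V)+\eta(q-1)<1$ for all old $V$. The cost on each new $V$ is at most $(1-\eta)(1+O(1/n))$, which is less than $1$ for large $n$.
\end{proof}

\subsection{Arbitrary uniform groups}

\begin{proof}[Proof of Theorem \ref{thm: cover}]
Write $\Gamma=\exp\Lambda$ and $\fg=\Lambda\otimes\Q_p$. Let $\fr$ be the radical of $\fg$, and let $\fn=[\fg,\fr]$, a nilpotent ideal. Put $\bN=\exp\fn$ and $N=\exp(\Lambda\cap\fn)$. Form the pushout
\[
\Gamma^+=(\bN\rtimes\Gamma)/\{(x^{-1},x):x\in N\}.
\]
It contains $\Gamma$ as an open subgroup and is an increasing union of compact open subgroups. It is torsion-free, because $\bN$ and the uniform group $\Gamma/N$ are. Since $\bN$ acts trivially on the composition factors of $\fg$, the eigenvalues of $\Gamma^+$ on $\fg$ are eigenvalues of $\Gamma$, and so are $1$ modulo $p$. Hence
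\begin{equation}\label{eq: neat}
\text{no eigenvalue of $\Gamma^+$ on $\fg$ is a root of unity other than $1$.}
\end{equation}

Consider pairs $(\fs,\fc)$, where $\fs$ is a Levi subalgebra of $\fg$ and $\fc$ is a Cartan subalgebra of the centralizer $\fz$ of $\fs$ in $\fr$. Levi subalgebras are conjugate under $\bN$ \cite[Ch.~I, \S6.8]{Bou}. Cartan subalgebras of the solvable algebra $\fz$ are conjugate under $\exp[\fz,\fz]\subset\bN$ \cite[Ch.~VII, \S3.4]{Bou}. So $\bN$ is transitive on pairs, and the stabilizer in $\Gamma^+$ of a fixed pair surjects onto $\Gamma/N$. The Lie algebra of this stabilizer is $\fs\oplus\fc$. As $\Gamma/N$ is topologically finitely generated, some compact open subgroup $\Gamma'$ of the stabilizer also surjects onto it. Then $\bN\rtimes\Gamma'\to\Gamma^+$ is an open surjection, and $\Gamma$ is the image of a compact open subgroup. By Lemma \ref{lem: unip}, it suffices to cover $\Gamma'$ by an economical group.

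Choose an open subgroup $U_\fs\times U_\fc$ of $\Gamma'$ whose factors are uniform, normal in $\Gamma'$, and have Lie algebras $\fs$ and $\fc$. Put $\bC=\exp\fc$. The pushout of $\Gamma'/U_\fs$ along $U_\fc\subset\bC$ is an extension of a finite group $\Delta$ by $\bC$. It splits, because $\bC$ is nilpotent and uniquely divisible. By \eqref{eq: neat}, $\Delta$ acts trivially on $\bC$, so the extension is $\bC\times\Delta$. We obtain a homomorphism
\[
\Gamma'\longrightarrow\bC\times\Gamma'',
\]
where $\Gamma''=\Gamma/\exp(\Lambda\cap\fr)$, a quotient of $\Gamma/N$, is uniform with Lie algebra $\fs$. This homomorphism is an isomorphism on Lie algebras. It therefore has open image, and it is injective because $\Gamma'$ is torsion-free. Now apply Lemmas \ref{lem: ss} and \ref{lem: unip}.
\end{proof}

\section{Tame ramification and unobstructed Galois representations}\label{sec: realize}

The goal of this section is to produce the representation that will be deformed.

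\begin{thm}\label{thm: realize}
Let $\cG$ be a compact $p$-adic Lie group with an open normal pro-$p$ subgroup $P$ whose abelianization is finite, and let $\ep>0$. There are a totally imaginary field $F$ with $r_2(F)\geq1/\ep$ and a homomorphism $\rho:G_{F,S}\to\cG$ such that $\rho(G_{F(\mu_p),S})=\cG$ and
\[
\dim H^2(G_{F,S},V)\leq\ep\,r_2(F)\dim V_P
\]
for every representation $V$ of $\cG$.
\end{thm}

We use the local and global duality theorems and the Euler characteristic formula as in \cite[Chs.~VII--VIII]{NSW}.

\subsection{Kummer theory and the obstruction group}
For a local or global field $K$ of characteristic $0$, put $D(K)=K^\times\otimes\Q_p/\Z_p=H^1(K,\mu_{p^\infty})$. Let $K/F$ be finite Galois with group $H$, and suppose that $\mu_p\not\subset K$. For a finitely generated $\Z_p[H]$-module $T$, put $T^*=\Hom(T,\mu_{p^\infty})$. Then
\begin{equation}\label{eq: kummer}
H^1(F,T^*)=\Hom_H(T,D(K)).
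\end{equation}
Indeed, both sides are left exact in $T$, because $H^0(F,T^*)$ always vanishes, and they agree on free modules by Shapiro's lemma. In particular, $D(F)=D(K)^H$ and $D(K)[p]=K^\times/K^{\times p}$.

Call a Galois extension $K/F$ of number fields \emph{admissible} if it is unramified outside $p$, the field $F$ is totally imaginary, and $[K_v(\mu_p):K_v]=p-1$ for all $v\mid p$. The last condition is inherited by Galois $p$-extensions of $K$. Put
\[
\Sigma(K)=\ker\Bigl(D(K)\to\prod_vD(K_v)\Bigr),\qquad Y(K)=\Sigma(K)^\vee.
\]
For finite $v\nmid p$, the valuation identifies $D(K_v)$ with $\Q_p/\Z_p$. So, for admissible $K/F$, the subgroup $\Hom_H(T,\Sigma(K))$ of \eqref{eq: kummer} consists of the classes that are trivial at $S$ and unramified elsewhere. For finite $T$, local duality gives $H^2(F_v,T)=0$ for $v\in S$. Global duality then gives a natural isomorphism
\begin{equation}\label{eq: duality}
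H^2(G_{F,S},T)\cong\Hom_H(T,\Sigma(K))^\vee=(Y(K)\otimes_{\Z_p}T)_H.
\end{equation}
Thus $Y(K)$ is finitely generated over $\Z_p$, and \eqref{eq: duality} extends to finitely generated $T$ by taking limits.

\subsection{Auxiliary primes}
Fix an admissible $K/F$ with group $H$, and an isomorphism $\mu_p\cong\F_p$. Let $R=\Z_p[H]$, with Jacobson radical $J$, and put $\bar R=R/J$. Suppose that $Y(K)$ is generated by $g\geq1$ elements over $R$.

An \emph{auxiliary prime} is a prime $\fq\notin S$ of $F$ that splits completely in $K(\mu_p)$, together with a chosen prime of $\bar F$ above it. Its Frobenius element determines
\[
x_\fq\in\fX:=G_{K,S}^{\mathrm{ab}}/p\qquad\text{and}\qquad\phi_\fq\in\Hom(\Sigma(K)[p],\mu_p)=Y(K)/p,
\]
the latter by Kummer theory. These two groups are Galois groups over $K(\mu_p)$. The non-trivial group $\Gal(K(\mu_p)/K)$ acts trivially on the first and by the cyclotomic character on the second. The two extensions are therefore linearly disjoint. By Chebotarev's theorem, every pair $(x,\phi)$ arises from infinitely many auxiliary primes.

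Call a finite set $Q$ of auxiliary primes \emph{$T$-primitive} if evaluation at Frobenius elements,
\[
H^1(G_{F,S},T)\longrightarrow\bigoplus_{\fq\in Q}H^1_{\mathrm{ur}}(F_\fq,T)=T^Q,
\]
is surjective. This adapts the primitive sets used in the theory of $p$-rational fields \cite{MN,Gras}.

\begin{lem}\label{lem: primitive}
Suppose that either $T=\bar R$ and $u\leq r_2(F)-|H|^2$, or $T=R$ and $u\leq r_2(F)-|H|^2-g|H|$. Then there is a $T$-primitive set of $u$ primes with arbitrarily prescribed $\phi_\fq$.
\end{lem}

\begin{proof}
For each idempotent $e$ of the semisimple ring $\bar R$, the Euler characteristic formula gives $\dim H^1(G_{F,S},\bar Re)\geq r_2(F)\dim\bar Re$. So the right $\bar R$-module $H^1(G_{F,S},\bar R)$ has a free submodule of rank $r_2(F)$. Passing to a submodule or quotient whose $\F_p$-dimension is smaller by $b$ lowers the largest such rank by at most $b$.

The kernel of restriction to $\Hom_H(\fX,\bar R)$ is $H^1(H,\bar R)$, of dimension at most $|H|^2$. The cokernel of $H^1(G_{F,S},R)\to H^1(G_{F,S},\bar R)$ embeds in $H^2(G_{F,S},J)$, which is a quotient of $J^g$ by \eqref{eq: duality}. This cokernel therefore has dimension at most $g|H|$. In both cases, the image of $H^1(G_{F,S},T)$ in $\Hom_H(\fX,\bar R)$ contains elements $z_1,\dots,z_u$ that are independent over $\bar R$.

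The map $(z_i):\fX\to\bar R^u$ is surjective, since no non-zero $\bar R$-linear form vanishes on its image. Choose auxiliary primes $\fq_j$ with the prescribed $\phi_{\fq_j}$ and with $z_i(x_{\fq_j})=\delta_{ij}$. The evaluation map is then surjective modulo $J$, hence surjective by Nakayama's lemma.
\end{proof}

\begin{lem}\label{lem: pairs}
Let $A$ be a finite $\F_p[H]$-module. Let $Q$ be a disjoint union of pairs $\{\fq,\fq'\}$ with $\phi_{\fq'}=-\phi_\fq$, and attach an element $a_\fq=a_{\fq'}\in A$ to each pair. There is $\xi\in H^1(F,A)$, unramified outside $S\cup Q$, that maps the inertia group at each $\fq\in Q$ onto $\F_pa_\fq$.
\end{lem}

\begin{proof}
We have $H^1(F_\fq,A)/H^1_{\mathrm{ur}}=\Hom(\mu_p,A)=A$. By global duality \cite[Thm.~2.3.4]{MR}, the tuple $(a_\fq)$ comes from such a class if $\sum_\fq\phi_\fq(y(a_\fq))=0$ for all $y\in\Hom_H(A,\Sigma(K))$. The terms cancel in pairs.
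\end{proof}

\begin{lem}\label{lem: control}
Let $K'/K$ be an elementary abelian $p$-extension with group $A$, Galois over $F$ and unramified outside $S\cup Q$.
\begin{enumerate}[label=(\roman*)]
\item If $Q$ is $T$-primitive, then $\Hom_H(T,\Sigma(K')^A)=\Hom_H(T,\Sigma(K))$.
\item Let $y\in D(K')$ satisfy $(a-1)y\in\Sigma(K)$ for all $a\in A$. Then these elements lie in $\Sigma(K)[p]$, and $\phi_\fq((a-1)y)=0$ whenever $a$ generates the inertia group at the chosen prime above $\fq\in Q$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{eq: kummer}, applied globally and at $p$, the group $\Sigma(K')^A$ lies in $D(K)$ and its elements are locally trivial outside $Q$. A homomorphism from $T$ thus gives a class in $H^1(F,T^*)$ that is trivial at $S$ and unramified outside $Q$. By reciprocity, its localization at $Q$ is orthogonal to the image of $H^1(G_{F,S},T)$, which is $\bigoplus_QH^1_{\mathrm{ur}}(F_\fq,T)$. So the class is unramified at $Q$ as well.

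(ii) The map $\alpha:a\mapsto(a-1)y$ is a homomorphism, so it takes values in $\Sigma(K)[p]$. Let $I$ be the augmentation ideal of $\Z_p[A]$ and put $E=\Z_p[A]/I^2$. The class of the extension
\[
0\to A\to E\to\Z_p\to0
\]
is the tautological element $\xi\in H^1(K,A)$. Since $I^2y=0$, \eqref{eq: kummer} shows that $y$ defines a class in $H^1(K,E^*)$ lifting $\alpha\in H^1(K,A^*)$. Hence $\xi\cup\alpha=0$ in $H^2(K,\mu_{p^\infty})$. The class $\alpha$ is unramified at the chosen prime above $\fq$, so the local invariant of $\xi\cup\alpha$ there is a unit multiple of $\phi_\fq(\alpha(a))$.
\end{proof}

\subsection{Raising the degree without adding obstructions}

\begin{prop}\label{prop: small}
For every finite group $H$ and every $\ep>0$, there is an admissible $K/F$ with group $H$ such that $Y(K)$ is generated over $\Z_p[H]$ by $g$ elements, where $1\leq g\leq\ep\,r_2(F)$.
\end{prop}

\begin{proof}
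Embed $H$ in $S_n$, and take an $S_n$-extension $K_0/\Q$ in which $p$ splits completely. By weak approximation and Krasner's lemma, there is a totally imaginary field $E$ of arbitrarily large degree with three properties: $p$ splits completely in $E$; at each prime ramified in $K_0$, the completions of $E$ are isomorphic to that of $K_0$; and $E$ is totally ramified at some further prime. Then $K=K_0E$ is admissible over $F=K_0^HE$ with group $H$, and we may assume that $r_2(F)\geq4|H|^2$.

Let $\phi_1,\dots,\phi_g$ generate $Y(K)/p$ over $R$, with $g\geq1$, and put
\[
s=\min\bigl(g,\lfloor(r_2(F)-|H|^2)/2\rfloor\bigr).
\]
Lemma \ref{lem: primitive} gives an $\bar R$-primitive set $Q$ of $2s$ primes with classes $\pm\phi_1,\dots,\pm\phi_s$. Lemma \ref{lem: pairs}, with $A=\F_p$, gives a cyclic extension $F'/F$ of degree $p$, ramified at every prime of $Q$ and unramified outside $S\cup Q$. Then $K'=KF'$ is admissible over $F'$ with group $H$. Let $\sigma$ generate $\Gal(K'/K)$; it commutes with $H$.

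Let $\cS$ and $\cS'$ be the submodules of $\Sigma(K)$ and $\Sigma(K')$ killed by $J$. Lemma \ref{lem: control}(i) says that $(\cS')^\sigma=\cS$. By Lemma \ref{lem: control}(ii), the submodule $\cS_0=\cS\cap(\sigma-1)\cS'$ is killed by $\phi_1,\dots,\phi_s$. So $\cS_0^\vee$ is generated by $g-s$ elements. Filter $\cS'$ by the kernels of $(\sigma-1)^j$ for $1\leq j\leq p$. The first graded piece is $\cS$, and the other $p-1$ embed in $\cS_0$. Hence $(\cS')^\vee$, and with it $Y(K')$, is generated by
\[
g'=g+(p-1)(g-s)
\]
elements. Meanwhile $r_2(F')=p\,r_2(F)$. If $s=g$, the ratio $g/r_2(F)$ has been divided by $p$. Otherwise $s\geq r_2(F)/4$, and the ratio has decreased by at least $(p-1)/4p$. Repeating the construction makes it tend to $0$.
\end{proof}

\begin{prop}\label{prop: embed}
Let $K/F$ be admissible with group $H$, with $Y(K)$ generated by $g\geq1$ elements. Let $1\to B\to H'\to H\to1$ be an extension with $B\cong\F_p^b$, and assume that
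\[
r_2(F)\geq|H|^2+(2b+5)g|H|.
\]
Then there are an extension $F'/F$ of degree $p$ and an admissible $K'/F'$ with group $H'$ such that $K\subset K'$, the group $H'$ acts on $K$ through $H$, and $\Sigma(K')=\Sigma(K)$.
\end{prop}

\begin{proof}
Choose a list of $g|H|$ elements spanning $Y(K)/p$ over $\F_p$. By Lemma \ref{lem: primitive}, there is an $R$-primitive set
\[
Q=Q_0\sqcup Q_1\sqcup\dots\sqcup Q_{b+1}
\]
in which each $Q_j$ has $2g|H|$ primes, whose classes are the elements of the list and their negatives.

No non-zero element of $\Hom_H(B,\Sigma(K))$ is locally trivial at all of $Q_0$. By global duality, $H^2(G_{F,S\cup Q_0},B)$ injects into the sum of the local groups $H^2(F_v,B)$. The obstruction to lifting $G_{F,S}\to H$ to $H'$ vanishes at $Q_0$, where the map is locally trivial, and at $S$, where the local groups are zero. So there is a lift $\tilde\rho:G_{F,S\cup Q_0}\to H'$.

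Let $A=\F_p\oplus B$. Put $a_0=(1,0)$, and let $a_1,\dots,a_{b+1}$ be a basis of $A$ whose members have first coordinate $1$. Apply Lemma \ref{lem: pairs}, attaching $a_j$ to the primes in $Q_j$, to get a cocycle $\xi=(\chi,\xi_B)$. The homomorphism
\[
(\chi,\ \xi_B\cdot\tilde\rho):G_{F,S\cup Q}\longrightarrow\F_p\times H'
\]
maps inertia at $Q_j$ onto $\F_pa_j$ for $j\geq1$, so it is surjective. Let $K'$ be the fixed field of its kernel and $F'$ the fixed field of $H'$. The inertia groups at $Q$ have order $p$ and $\chi$ is non-trivial on them, so $K'/F'$ is unramified outside $p$. It is therefore admissible, and $\Gal(K'/K)=A$.

Lemma \ref{lem: control}(i) gives $\Sigma(K')^A=\Sigma(K)$. If $\Sigma(K')\neq\Sigma(K)$, then some $y\in\Sigma(K')\smallsetminus\Sigma(K)$ is fixed by $A$ modulo $\Sigma(K)$. By Lemma \ref{lem: control}(ii), for $j\geq1$ the element $(a_j-1)y\in\Sigma(K)[p]$ is killed by $\phi_\fq$ for all $\fq\in Q_j$, and so is zero. Thus $y\in\Sigma(K')^A$, a contradiction.
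\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{thm: realize}]
Let $P=P_1\supset P_2\supset\cdots$ be the closed lower central series. Each $P_k$ is open, because $P/P_2$ is finite. Apply Proposition \ref{prop: small} to $\cG/P$, making $g/r_2(F)$ sufficiently small in terms of $\ep$ and $|\cG/P_3|$. Then apply Proposition \ref{prop: embed} along a filtration of $P/P_3$ by normal subgroups of $\cG/P_3$ with elementary abelian quotients. At each step $g$ stays the same and $r_2$ increases. We obtain an admissible $K/F$, given by a surjection
\[
\rho_3:G:=G_{F,S}\onto\cG/P_3,
\]
such that $P$ acts trivially on $Y(K)$, and $Y(K)$ is generated by $g$ elements with $1\leq g\leq\ep\,r_2(F)$. By \eqref{eq: duality},
\begin{equation}\label{eq: stable}
H^2(G,E)\xrightarrow{\ \sim\ }H^2(G,E_P)
\end{equation}
for every finite $\Z_p[\cG/P_2]$-module $E$.

Suppose that $k\geq3$ and that $\rho_k:G\to\cG/P_k$ agrees with $\rho_3$ modulo $P_2$. The group $E=P_{k-1}/P_{k+1}$ is abelian, $P_2$ acts trivially on it, and $E_P=P_{k-1}/P_k$. The obstruction to lifting $\rho_k\bmod P_{k-1}$ to $\cG/P_{k+1}$ lies in $H^2(G,E)$. Its image in $H^2(G,E_P)$ is zero, because $\rho_k$ exists. By \eqref{eq: stable}, there is $\rho_{k+1}$ with $\rho_{k+1}\equiv\rho_k$ modulo $P_{k-1}$. These maps converge to a homomorphism $\rho:G\to\cG$. Admissibility shows that $G_{F(\mu_p),S}$ surjects onto $\cG/P_2$. It then surjects onto $\cG$, since $P_2$ lies in the Frattini subgroup of $P$.

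Finally, let $E$ be any finite $p$-primary $\cG$-module, and let $I$ be the augmentation ideal of $P$. For $j\geq1$, the group $P_2$ acts trivially on $I^{j-1}E/I^{j+1}E$. Applying \eqref{eq: stable} to this module shows that
\[
H^2(G,I^jE/I^{j+1}E)\to H^2(G,E/I^{j+1}E)
\]
is zero. So $H^2(G,E/I^{j+1}E)$ injects into $H^2(G,E/I^jE)$. By induction, $H^2(G,E)$ injects into $H^2(G,E_P)$, which has order at most $|E_P|^g$ by \eqref{eq: duality}. Take $E=\Lambda/p^k\Lambda$ for a stable lattice $\Lambda\subset V$ and let $k\to\infty$. This gives $\dim H^2(G,V)\leq g\dim V_P$.
\end{proof}

\section{Deformations with many Frobenius elements of finite order}\label{sec: deform}

We now combine the two preceding sections.

\begin{thm}\label{thm: frob}
Let $\cG$ be economical. There are a totally imaginary field $F$, a surjection $\rho':G_{F,S}\onto\cG$, and distinct primes $\fq_1,\dots,\fq_t$ of $F$ of norm $1$ modulo $p$, such that each $\rho'(\Fr_{\fq_i})$ has finite order $m_i$ and
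\[
\sum_{i=1}^t\frac1{m_i}>r_2(F).
\]
\end{thm}

Let $P$ and $w$ be as in Definition \ref{def: econ}, and let $\fg=\Lie\cG$. Take $F$ and $\rho$ from Theorem \ref{thm: realize}, with $\ep$ small, and write $G=G_{F,S}$ and $r=r_2(F)$. Implied constants depend only on $(\cG,P,w)$. By \eqref{eq: no coinv}, we have $H^2(G,\fg)=0$.

Form a list $\tau_1,\dots,\tau_t$ in which each $\tau$ in the support of $w$ occurs $\lfloor w(\tau)|\tau|r\rfloor+1$ times. Then, for each composition factor $V$ of $\fg$,
\begin{equation}\label{eq: budget}
\sum_i\frac1{|\tau_i|}>r,\qquad\sum_i\dim V_{\tau_i}\leq c(w,V)\,r\dim V+O(1).
\end{equation}

\subsection{Independence of the conditions to first order}

\begin{lem}\label{lem: transverse}
If $\ep$ is small enough, there are $g_1,\dots,g_t\in G_{F(\mu_p),S}$ with $\rho(g_i)=\tau_i$ such that the map
\[
Z^1(G,\fg)\longrightarrow\bigoplus_i\fg/(1-\tau_i)\fg,\qquad z\mapsto(z(g_i))_i,
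\]
is surjective.
\end{lem}

\begin{proof}
Let $N=\ker\rho\cap G_{F(\mu_p),S}$. Each $g_i$ ranges over a coset of $N$, which we equip with Haar measure. Let $(\fg_j)$ be a composition series of $\fg$. Fix $j$, put $V=\fg_j/\fg_{j-1}$, and let $Z$ be the image of $Z^1(G,\fg_j)$ in $Z^1(G,V)$. Taking coinvariants under a finite group is exact. It therefore suffices to show, for each $j$, that $Z\to\bigoplus_iV_{\tau_i}$ is surjective for almost all $(g_i)$.

The Euler characteristic formula gives $\dim Z^1(G,V)\geq r\dim V$. The codimension of $Z$ is at most $\dim H^2(G,\fg_{j-1})=O(\ep r)$. Let $\mathcal D=\End_\cG(V)$, a division algebra. The largest $\mathcal D$-subspace of $Z$ is an intersection of $\dim\mathcal D$ translates of $Z$, so it also has codimension $O(\ep r)$. The cocycles vanishing on $N$ come from $G/N=\cG\times\F_p^\times$ and form a space of dimension $O(1)$. Hence there are $z_1,\dots,z_u$, whose $\mathcal D$-span lies in $Z$ and whose restrictions to $N$ are $\mathcal D$-independent, with
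\[
u\dim\mathcal D\geq r\dim V-O(\ep r).
\]
Since $c(w,V)<1$, it follows from \eqref{eq: budget} that $u\dim\mathcal D\geq\sum_i\dim V_{\tau_i}$ when $\ep$ is small.

The image of the homomorphism $(z_k):N\to V^u$ spans a $\cG$-submodule on which no non-zero equivariant map $V^u\to V$ vanishes. The image is therefore a lattice in $V^u$. As $(g_i)$ varies, the tuple $(z_k(g_i))_{i,k}$ is thus equidistributed in a coset of a lattice in
\[
V^{ut}=\Hom_{\mathcal D}(\mathcal D^u,V^t).
\]
By the dimension inequality, the maps that induce a surjection $\mathcal D^u\to\bigoplus_iV_{\tau_i}$ form a non-empty Zariski open subset of this space. Its complement has measure zero.
\end{proof}

\subsection{From first order to exact equality}

\begin{proof}[Proof of Theorem \ref{thm: frob}]
Choose a $\cG$-stable lattice $\Lambda\subset\fg$ with $[\Lambda,\Lambda]\subset p\Lambda$, so small that $\exp\Lambda$ is an open normal subgroup of $\cG$ contained in $P_2$. Every homomorphism congruent to $\rho$ modulo $\exp\Lambda$ is surjective. It also factors through the quotient $\bar G$ of $G$ obtained by replacing $\rho^{-1}(P)$ with its maximal pro-$p$ quotient. This group is topologically finitely generated; write it as a quotient of the free profinite group $\Phi$ on $e_1,\dots,e_n$.

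For $u\in\Lambda^n$, define $\rho_u:\Phi\to\cG$ by $e_j\mapsto\exp(u_j)\rho(e_j)$, and write
\[
\rho_u(h)=\exp(f_h(u))\,\rho(h).
\]
Let $\mathcal A=\Z_p\langle u\rangle$ be the ring of restricted power series in the coordinates of $u$. The Campbell--Hausdorff series makes $\Lambda\otimes\mathcal A$ a group, and $h\mapsto f_h$ is a cocycle with values in it on the abstract free group. Modulo $p^k$, this group is nilpotent of finite exponent, hence locally finite, and $\cG$ acts through a finite quotient. It follows that $f_h\in\Lambda\otimes\mathcal A$ for all $h\in\Phi$, and that $h\mapsto f_h$ is continuous for the $p$-adic topology of $\mathcal A$.

Let $\mathcal X$ be the rigid analytic space defined by $f_h=0$ for all $h\in\ker(\Phi\to\bar G)$. For a local Artinian $\Q_p$-algebra with maximal ideal $\mathfrak m$ and residue field $\Q_p$, its points centered at the origin are the lifts of $\rho$ to $\exp(\fg\otimes\mathfrak m)\rtimes\cG$. By the usual deformation theory \cite{Weil,Maz}, the tangent space at the origin is $Z^1(G,\fg)$ and the obstructions lie in $H^2(G,\fg)=0$. So $\mathcal X$ is smooth at the origin. There is therefore a map $\theta$ from a unit polydisc to $\mathcal X$, given by restricted power series, with $\theta(0)=0$ and with derivative at $0$ onto $Z^1(G,\fg)$.

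Let $(g_i)$ be as in Lemma \ref{lem: transverse}. For $\mathbf h=(h_i)\in G^t$ close to $\mathbf g=(g_i)$, for $v$ in the polydisc, and for $y\in\Lambda^t$, put
\[
\Psi_{\mathbf h}(v,y)=\Bigl(\log\bigl(\exp(y_i)\,\rho_{\theta(v)}(h_i)\exp(-y_i)\,\tau_i^{-1}\bigr)\Bigr)_i\in\Lambda^t.
\]
This is a tuple of restricted power series in $(v,y)$, depending continuously on $\mathbf h$. We have $\Psi_{\mathbf g}(0,0)=0$, and the derivative there is
\[
(z,y)\mapsto\bigl(z(g_i)+(1-\tau_i)y_i\bigr)_i,
\]
which is surjective over $\Q_p$ by Lemma \ref{lem: transverse}. By Hensel's lemma, $\Psi_{\mathbf h}$ has a $\Z_p$-valued zero for every $\mathbf h$ sufficiently close to $\mathbf g$.

By Chebotarev's theorem, we may take the $h_i$ to be Frobenius elements of distinct primes $\fq_i\notin S$. We may also take them in the open subgroup $G_{F(\mu_p),S}$, so that the norms are $1$ modulo $p$. If $(v,y)$ is a zero of $\Psi_{\mathbf h}$, then $\rho'=\rho_{\theta(v)}$ is surjective and $\rho'(h_i)$ is conjugate to $\tau_i$. The required inequality is the first part of \eqref{eq: budget}.
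\end{proof}

\section{Completely split primes and class groups}\label{sec: proofs}

It remains to pass from $\cG$ to $\Gamma$ and to apply Iwasawa's genus-theoretic argument, in the form used in \cite{HM}.

\begin{proof}[Proof of Theorem \ref{thm: split}]
By Theorem \ref{thm: cover}, there are an economical group $\cG$ and an open subgroup $\cG_1\subset\cG$ surjecting onto $\Gamma$. Take $F$, $\rho'$, and the $\fq_i$ from Theorem \ref{thm: frob}. Let $K$ be the fixed field of $(\rho')^{-1}(\cG_1)$, and let $L/K$ be the extension cut out by $G_{K,S}\onto\cG_1\onto\Gamma$.

A prime of $K$ above $\fq_i$ has a Frobenius element of finite order in the torsion-free group $\Gamma$, so it splits completely in $L$. Its residue degree over $F$ is at most $m_i$, so there are at least $[K:F]/m_i$ such primes. The total is at least
\[
[K:F]\sum_i\frac1{m_i}>[K:F]\,r_2(F)=r_2(K).\qedhere
\]
\end{proof}

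\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $L_0/K_0$ be given by Theorem \ref{thm: split}, with a set $T$ of $r_2(K_0)+1$ completely split primes of norm $1$ modulo $p$. Choose $E/K_0$ of degree $a$ in which the primes of $T$ split completely and some prime outside $S\cup T$ is totally ramified. Then $\Gal(L_0E/E)=\Gamma$, and $E$ has $r_2(E)+a$ primes above $T$. By the Grunwald--Wang theorem, there is a cyclic extension $K/E$ of degree $p$ ramified at all of them. Put $L=L_0K$. Then $L/K$ has group $\Gamma$ and is unramified outside $p$.

Let $E_n$ be the $n$th layer of $L_0E/E$, so that $K_n=KE_n$, and put $N=[K_n:K]$. At least $N(r_2(E)+a)$ primes of $E_n$ ramify in the cyclic extension $K_n/E_n$ of degree $p$. For such an extension with $s$ ramified primes, genus theory \cite[Ch.~IV, \S4]{Gras} gives
\[
\dim_{\F_p}\Cl(K_n)/p\geq s-1-\dim_{\F_p}\cO_{E_n}^\times/\cO_{E_n}^{\times p}.
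\]
The last dimension is at most $r_2(E_n)=Nr_2(E)$. So the right side is at least $aN-1$, and \eqref{eq: perbet} gives $\mu(L/K)\geq a$.
\end{proof}

\end{document}
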